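\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\uo}{u_\phi}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\newcommand{\seg}[1]{[\![#1]\!]}
\newcommand{\oseg}[1]{{]\!]#1[\![}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\ev}{ev}

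\begin{document}

\title[Existence and uniqueness criteria for sandpiles]
{Necessary and sufficient conditions for existence and uniqueness
in a boundary value problem of granular matter theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Monge--Kantorovich equations, transport density, sandpiles}
\subjclass[2020]{Primary 35A02; Secondary 35A01, 49Q22}

\begin{abstract}
We study the Monge--Kantorovich system that describes the equilibria of a
sandpile in a container with Lipschitz base and lower semicontinuous rim.
Crasta and Malusa proved existence and uniqueness of the rolling layer under two
geometric assumptions on the transport rays. We remove both assumptions and give
necessary and sufficient conditions for existence and for uniqueness, in every
dimension, for every convex gradient constraint and every source measure.
In the plane, for smooth constraints and integrable sources, the conditions
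become explicit, and uniqueness forces almost all the sand to leave along
straight lines. An example shows that this is false in dimension three.
\end{abstract}

\maketitle

\section{Introduction}

In the two-layer description of granular matter \cite{HK,Pri}, a sandpile at
equilibrium in a container solves the system
\begin{equation}\label{f:MK}
\begin{cases}
-\dive(v\,D\rho(Du))=f & \text{in }\Omega,\\
\rho(Du)\le 1,\quad v\ge0,\quad (1-\rho(Du))\,v=0 & \text{in }\Omega,\\
u\le\phi & \text{on }\partial\Omega,\\
u=\phi & \text{on }\Gamma_f .
\end{cases}
\end{equation}
Here $\Omega\subset\R^n$ is the base of the container, $\phi$ is the height of
its rim and $f\ge0$ is the source. The function $\rho$ is the gauge of the convex
set $K$ of admissible slopes; in the physical model $n=2$ and $\rho(\xi)=|\xi|$.
The unknowns are the profile $u$ of the standing layer and the thickness
$v\in L^1(\Omega)$ of the rolling layer. The set $\Gamma_f$ is determined by the
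data, and no sand may cross the boundary outside $E:=\overline{\Gamma_f}$.

The open table, $\phi=0$, was solved in \cite{CC,CCCG}. Tables with walls were
considered in \cite{CFV}, and rims that are reached everywhere in \cite{CM12}.
For general rims the reference result is due to Crasta and Malusa \cite{CM}, whose
formulation we adopt. They take $K$ of class $C^1$ and $f\in L^1$, and make two
assumptions on the maximal profile $\uo$:
\begin{itemize}
\item[(H5)] the geodesics of $\uo$ from $\partial\Omega$ to points of $\Omega$ are
segments that meet $\partial\Omega$ only at their initial point;
\item[(H6)] the final points of transport rays that lie on $\partial\Omega$ stay
at positive distance from the set of initial points.
\end{itemize}
Under these assumptions $v$ exists and is unique. Their examples show that
existence and uniqueness may both fail otherwise. The assumptions are, however,
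far from necessary: (H6) already fails for a triangular table with two walls.
The later papers \cite{DPJ,CM25} on sandpiles in a silo assume that $\Omega$ is
convex. In non-convex domains the theory of \cite{BB} provides transport
densities that are measures, but it does not decide whether one of them is a
function.

In this paper we determine exactly when \eqref{f:MK} is solvable, and exactly
when its solution is unique. Call \emph{path} a curve in $\Ob$ along which $\uo$
grows at the maximal rate. Say that a path is \emph{transversal} to a set if it
spends zero time in it. We prove that a solution exists if and only if
\begin{itemize}
\item[(E)] for every Lebesgue null set $N$, $f$-almost every point is reached
from $E$ by a path transversal to $N$.
\end{itemize}
In that case $v$ is unique if and only if
\begin{itemize}
\item[(U)] there is a Lebesgue null set $N$ such that no path from $E$ to $E$ is
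transversal to $N$, and $f$-almost every point is reached from $E$ by at most one
path transversal to $N$.
\end{itemize}
If (U) fails, the admissible $v$ form an infinite-dimensional convex set. We also
characterize the uniqueness of $u$. No geometric assumption is made, $K$ need not
be smooth, and $f$ may be a measure.

When $K$ is $C^1$ and $f\in L^1$, we make (E) and (U) explicit in three cases:
for all planar Lipschitz domains; under (H5), where we find the exact condition
that replaces (H6); and for isotropic problems in $C^{1,1}$ domains of any
dimension. In all three, $v$ can be unique only if almost every grain runs
straight to $E$. One might expect this always to be so. We disprove it by a
problem in $\R^3$ that has exactly one $v$, although almost every grain turns a
corner.

The proofs use two tools. The first represents $v$ as a superposition of paths.
It is a version of Smirnov's theorem \cite{Sm}; see \cite{ARV} for currents whose
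boundary is only locally a measure. Since the flux through $E$ is not known to be
a measure, we give a direct proof. The second, Lemma~\ref{l:alt}, decides when a
compact family of measures has an absolutely continuous average. It is related to
Rainwater's lemma \cite{Ra} (see also \cite{AM,Pre}), which concerns non-singular
averages, and to the duality between modulus and plans \cite{ADS}, which concerns
averages in $L^q$ with $q>1$.

The paper is organized as follows. Sections~\ref{s:prel} and~\ref{s:form} fix the
notation and the notion of solution. Existence is treated in Section~\ref{s:exi}
and uniqueness in Section~\ref{s:uni}. The explicit criteria are proved in
Section~\ref{s:sand}, and Section~\ref{s:ex} contains the examples.

\section{Notation and preliminaries}\label{s:prel}

\textsl{General notation.} Throughout, $n\ge2$. Closed and open segments are
written $\seg{x,y}$ and $\oseg{x,y}$, and $\hat x=(x_1,\dots,x_{n-1})$.
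Measures are positive, finite and Borel unless otherwise stated. An integrable
function is identified with the measure of which it is the density. A \emph{null
set} is a Borel subset of $\Ob$ of Lebesgue measure zero, and a set is
\emph{negligible} if it is contained in a null set.

\smallskip
\textsl{Convex geometry.} Let $K\subset\R^n$ be compact and convex, with $0$ in its
interior. Let $\rho$ and $\rho^0$ be the gauges of $K$ and of its polar $K^0$, so
that $\ps{\xi}{\zeta}\le\rho(\xi)\rho^0(\zeta)$. If $K$ is of class $C^1$, then
$K^0$ is strictly convex, and conversely. In that case the triangle inequality for
$\rho^0$ is strict unless the two vectors are positively parallel, and for
$\xi\neq0$ the only $\zeta\in K^0$ with $\ps{\xi}{\zeta}=\rho(\xi)$ is $D\rho(\xi)$
(see \cite[Section~1.7]{Sch}).

\smallskip
\textsl{Curves.} Let $\Omega$ be a bounded connected open set with Lipschitz
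boundary. Then $\partial\Omega$ is covered by finitely many open boxes $Q$, called
\emph{charts}, in which after a rotation $\Omega\cap Q=\{x_n>h(\hat x)\}$, with $h$
Lipschitz. A \emph{curve} is a Lipschitz map $\gamma\colon[0,1]\to\Ob$, and its
length is $L(\gamma)=\int_0^1\rho^0(\gamma')\,dt$. The minimal length $d_L(y,x)$ of
a curve from $y$ to $x$ is attained, and it is comparable to $|x-y|$.
A Lipschitz function $u$ on $\Ob$ satisfies $Du\in K$ a.e.\ if and only if
\begin{equation}\label{f:lip}
u(x)-u(y)\le d_L(y,x)\qquad\text{for all }x,y\in\Ob .
\end{equation}
This standard fact needs no smoothness of $K$. For curves in $\Omega$ one mollifies
$u$, and an arc contained in a chart is pushed into $\Omega$ by a small
translation.

\section{Formulation of the problem}\label{s:form}

Our standing assumptions are the following.
\begin{itemize}
\item[(A1)] $\Omega\subset\R^n$ is a bounded connected open set with Lipschitz boundary.
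\item[(A2)] $K$ is compact and convex, with $0$ in its interior.
\item[(A3)] $f$ is a non-zero measure on $\Omega$, with support $\spt f\subset\Omega$.
\item[(A4)] $\phi\colon\partial\Omega\to(-\infty,+\infty]$ is lower semicontinuous,
and $\phi\not\equiv+\infty$.
\end{itemize}
The basic assumptions (H1)--(H4) of \cite{CM} correspond to the case in which $K$ is
$C^1$ and $f\in L^1(\Omega)$.

Let $X$ be the set of Lipschitz functions $u$ on $\Ob$ with $Du\in K$ a.e.\ and
$u\le\phi$ on $\partial\Omega$. By \eqref{f:lip} its largest element is the
Lax--Hopf function
\[
\uo(x):=\min\{\phi(y)+d_L(y,x):\ y\in\partial\Omega\}.
\]
A \emph{geodesic through} $x$ is a curve $\gamma$ from some $y\in\partial\Omega$ to
$x$ with $\uo(x)=\phi(y)+L(\gamma)$. It is \emph{maximal} if no geodesic through $x$
has a strictly larger image. We let $\Gamma_f$ be the set of initial points of the
maximal geodesics through points of $\spt f$, and
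\[
E:=\overline{\Gamma_f},\qquad X_f:=\{u\in X:\ u=\phi\text{ on }\Gamma_f\}.
\]
Every $x\in\Omega$ has a maximal geodesic. Indeed, the initial points of the
geodesics through $x$ form a compact set, and it suffices to minimize $\phi$ on it.
In particular $E\ne\emptyset$. By \eqref{f:lip} we have $\uo=\phi$ on $\Gamma_f$, and
by semicontinuity $\uo=\phi$ on $E$.

\begin{definition}\label{d:sol}
A pair $(u,v)\in X_f\times L^1(\Omega)$ is a \emph{solution} of \eqref{f:MK} if there
is a flux $\sigma\in L^1(\Omega;\R^n)$ such that $\rho^0(\sigma)\le v=\ps{\sigma}{Du}$
a.e.\ and
\begin{equation}\label{f:weak}
\int_\Omega\ps{\sigma}{D\psi}\,dx=\int_\Omega\psi\,df
\qquad\text{for all }\psi\in C_c^\infty(\R^n\setminus E).
\end{equation}
\end{definition}

The pointwise condition says that $v=\rho^0(\sigma)$, and that $\rho(Du)=1$ and
$\sigma\in v\,\partial\rho(Du)$ where $v>0$. For $K$ of class $C^1$ this means
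$\sigma=vD\rho(Du)$, and we recover \cite[Definition~3.2]{CM}.

Identity \eqref{f:weak} holds for every Lipschitz $\psi$ on $\Ob$ that vanishes on
$E$. To see this, extend $\psi$ to a compactly supported Lipschitz function on
$\R^n$. The truncation $(\psi-\varepsilon)^+-(\psi+\varepsilon)^-$ has compact support
in $\R^n\setminus E$. Mollify it, and then let $\varepsilon\to0$. In both steps the
functions converge uniformly, and the gradients converge boundedly a.e.

As in \cite{CM}, the two unknowns can be separated. Put
\begin{gather*}
u_f(x):=\max\{\uo(z)-d_L(x,z):\ z\in\overline{\spt f}\},\\
\U:=\{u\in X:\ u\ge u_f\},\qquad
\V:=\{v:\ (\uo,v)\text{ is a solution}\}.
\end{gather*}
By \eqref{f:lip}, both $u_f$ and $\uo$ belong to $\U$, and a function $u\in X$ belongs
to $\U$ if and only if $u=\uo$ on $\spt f$.

\begin{prop}\label{p:prod}
The set of solutions of \eqref{f:MK} is $\U\times\V$.
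\end{prop}

\begin{proof}
Let $u\in\U$. If $y$ is the initial point of a geodesic through $x\in\spt f$, then
$u(y)\ge\uo(x)-d_L(y,x)=\phi(y)$. Hence $\U\subset X_f$.
For any $u\in X_f$ and any $\sigma$ satisfying \eqref{f:weak}, we may test with
$\uo-u$ and obtain
\[
\int_\Omega\big(\ps{\sigma}{D\uo}-\ps{\sigma}{Du}\big)\,dx=\int_\Omega(\uo-u)\,df\ge0 .
\]
If $(u,v)$ is a solution with flux $\sigma$, the integrand on the left is
non-positive. Both integrands therefore vanish, so $u\in\U$ and $v\in\V$.
If $u\in\U$ and $\sigma$ is a flux for $(\uo,v)$, the integrand on the left is
non-negative and the right side is zero. Hence $\ps{\sigma}{Du}=v$ a.e.
\end{proof}

For a curve $\gamma$ we write
\[
\ell(\gamma):=\uo(\gamma(1))-\uo(\gamma(0))\le L(\gamma),\qquad
\ev(\gamma):=\gamma(1),\qquad
\mu_\gamma:=\gamma_\#(\Leb^1\lfloor[0,1]).
\]

\begin{definition}
A \emph{path} is a curve with $\rho^0(\gamma(t)-\gamma(s))\le(t-s)\ell(\gamma)$ for
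$0\le s\le t\le1$. It is \emph{transversal} to a Borel set $N$ if $\mu_\gamma(N)=0$.
We denote by $\G$ the set of paths with $\gamma(0)\in E$, and by $\B$ the set of
\emph{bridges}, that is, paths with both endpoints in $E$.
\end{definition}

Thus paths are the curves with $L(\gamma)=\ell(\gamma)$, run at constant speed;
constant curves are included. Up to reparametrization, geodesics are paths, and so
are subarcs and concatenations of paths. The function $\uo\circ\gamma$ is affine with
slope $\ell(\gamma)$, so a path is determined by its image. The sets $\G$ and $\B$ are
compact for uniform convergence, and $\gamma\mapsto\mu_\gamma$ is weakly$^*$
continuous. This gives a precise meaning to conditions (E) and (U) of the
Introduction.

\section{Existence of solutions}\label{s:exi}

The aim of this section is the following criterion.

\begin{theorem}\label{t:exi}
Assume {\rm(A1)--(A4)}. Problem \eqref{f:MK} has a solution if and only if {\rm(E)}
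holds.
\end{theorem}

We first describe $\V$ in terms of paths.

\begin{theorem}\label{t:rep}
A function $v\in L^1(\Omega)$ belongs to $\V$ if and only if there are measures $\eta$
on $\G$ and $\lambda$ on $\B$ such that
\begin{equation}\label{f:rep}
v=\int_\G\ell(\gamma)\,\mu_\gamma\,d\eta(\gamma)+\int_\B\mu_\gamma\,d\lambda(\gamma),
\qquad \ev_\#\eta=f .
\end{equation}
In this case, for each null set $N$, $(\eta+\lambda)$-almost every path is transversal
to $N$.
\end{theorem}

\begin{proof}
Suppose that \eqref{f:rep} holds. Then $\eta$-almost every path goes from
$\partial\Omega$ to $\Omega$, so it has $\ell>0$. The last assertion follows. Taking
$N=\partial\Omega$, we see that $\ell>0$ also $\lambda$-a.e. Let
$\Theta:=\eta+\ell^{-1}\lambda$, a $\sigma$-finite measure, and define
\[
\sigma(A):=\int\!\!\int_0^1\chi_A(\gamma(t))\,\gamma'(t)\,dt\,d\Theta(\gamma)
\]
for Borel sets $A$. Since $\rho^0(\gamma')=\ell(\gamma)$, we have
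$\rho^0(\sigma(A))\le\int_Av$. Hence $\sigma\in L^1$ and $\rho^0(\sigma)\le v$.
For $\Theta$-a.e.\ $\gamma$ and a.e.\ $t$, the function $\uo$ is differentiable at
$\gamma(t)\in\Omega$, and $\ps{D\uo(\gamma(t))}{\gamma'(t)}=\ell(\gamma)$. Hence
$\ps{\sigma}{D\uo}=v$. Finally, for $\psi\in C^\infty_c(\R^n\setminus E)$,
\[
\int_\Omega\ps{\sigma}{D\psi}\,dx
=\int\big[\psi(\gamma(1))-\psi(\gamma(0))\big]\,d\Theta=\int_\Omega\psi\,df .
\]
Thus $v\in\V$.

Conversely, let $v\in\V$ have flux $\sigma$, and suppose that \eqref{f:rep} has no
solution $(\eta,\lambda)$. The pairs
$(\int\ell\mu_\gamma\,d\eta+\int\mu_\gamma\,d\lambda,\ \ev_\#\eta)$ form a convex cone.
It is weakly$^*$ closed, because $\G$ and $\B$ are compact and the masses of the pair
bound those of $\eta$ and $\lambda$. By the Hahn--Banach theorem there are
$g,h\in C(\Ob)$ such that $\int gv\,dx<\int h\,df$ and
\begin{equation}\label{f:sep}
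\ell(\gamma)\int g\,d\mu_\gamma>h(\gamma(1))\quad(\gamma\in\G),\qquad
\int g\,d\mu_\gamma>0\quad(\gamma\in\B).
\end{equation}
These inequalities have been made strict by adding a small constant to $g$ and
subtracting one from $h$. For an arbitrary curve put
\[
c_k(\gamma):=\int_0^1g(\gamma)\rho^0(\gamma')\,dt+k\,\big(L(\gamma)-\ell(\gamma)\big).
\]
We claim that, for large $k$, every curve starting in $E$ satisfies
\begin{equation}\label{f:claim}
c_k(\gamma)\ge h(\gamma(1)),\qquad\text{and}\qquad c_k(\gamma)\ge0\ \text{ if }\gamma(1)\in E.
\end{equation}
Otherwise one of the two inequalities is violated by constant-speed curves $\gamma_k$,
for a sequence $k\to\infty$. Then
\[
(k-\|g\|_\infty)L(\gamma_k)-k\,\ell(\gamma_k)\le c_k(\gamma_k)\le\|h\|_\infty .
\]
Since $\ell$ is bounded, $L(\gamma_k)$ is bounded and $L(\gamma_k)-\ell(\gamma_k)\to0$.
A subsequence therefore converges uniformly to some $\gamma\in\G$, with
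$L(\gamma_k)\to\ell(\gamma)$. Moreover $c_k(\gamma_k)\ge L(\gamma_k)\int g\,d\mu_{\gamma_k}$.
In the first case we obtain $\ell(\gamma)\int g\,d\mu_\gamma\le h(\gamma(1))$. In the
second, $\int g\,d\mu_{\gamma_k}<0$, so that $\gamma\in\B$ and $\int g\,d\mu_\gamma\le0$.
Both contradict \eqref{f:sep}.

Fix $k$ as in the claim, and let $\psi(x)$ be the infimum of $c_k$ over the curves from
$E$ to $x$. By \eqref{f:claim}, $\psi\ge h$ on $\Ob$ and $\psi=0$ on $E$. Since $c_k$ is
additive under concatenation, $\psi(\gamma(1))-\psi(\gamma(0))\le c_k(\gamma)$ for every
curve. Hence $\psi$ is Lipschitz and, using short segments, we get for a.e.\ $x$
\[
\ps{D\psi(x)}{\zeta}\le g(x)\rho^0(\zeta)+k\big(\rho^0(\zeta)-\ps{D\uo(x)}{\zeta}\big)
\qquad\text{for all }\zeta\in\R^n .
\]
The choice $\zeta=\sigma(x)$ gives $\ps{D\psi}{\sigma}\le gv$. Testing \eqref{f:weak}
with $\psi$, we find $\int h\,df\le\int\psi\,df\le\int gv\,dx$, a contradiction.
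\end{proof}

It remains to decide when a superposition of paths can be absolutely continuous. A
single minimax argument gives only superpositions with a small singular part. The
next proof removes that part by an iteration.

\begin{lemma}\label{l:alt}
Let $Y$ and $Z$ be compact metric spaces, let $m$ be a measure on $Y$, and let
$z\mapsto\nu_z$ be a weakly$^*$ continuous map from $Z$ to the measures on $Y$.
Exactly one of the following holds.
\begin{itemize}
\item[(a)] There is a Borel set $N$ with $m(N)=0$ and $\nu_z(N)>0$ for all $z\in Z$.
\item[(b)] There is a probability $\pi$ on $Z$ with $\nu_\pi:=\int\nu_z\,d\pi(z)\ll m$.
\end{itemize}
\end{lemma}

\begin{proof}
Clearly (a) and (b) exclude each other. For a finite sequence $s=(M_1,\dots,M_k)$ of
positive integers and bounded Borel functions $g_1,\dots,g_k\ge0$, put
\[
\Phi_s(g):=\sum_{i=1}^k\Big(M_i\int g_i\,dm+2^{-i}\sup g_i\Big).
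\]
Call $s$ \emph{blocked} if there are such a $g$ and an $m$-null Borel set $N$ with
\[
\Phi_s(g)\le1,\qquad \sum_{i=1}^k\int g_i\,d\nu_z\ge1\quad\text{whenever }\nu_z(N)=0 .
\]
The empty sequence is blocked if and only if (a) holds.

\emph{Step 1: if $(s,M)$ is blocked for every $M$, then $s$ is blocked.}
Let $g^j=(g^j_1,\dots,g^j_{k+1})$ and $N_j$ block $(s,2^j)$. Then $0\le g_i^j\le2^i$ and
$\int g^j_{k+1}\,dm\le2^{-j}$, so $g_{k+1}^j\to0$ $m$-a.e. By weak compactness in
$L^2(m)$ and Mazur's lemma, there are convex combinations $\tilde g^j$ of
$g^j,g^{j+1},\dots$ that converge $m$-a.e. Their last components still tend to $0$ a.e.
Choose an $m$-null set $N\supset\bigcup_jN_j$ outside which these convergences hold.
For $i\le k$ put $g_i:=\lim_j\tilde g^j_i$ outside $N$, and $g_i:=0$ on $N$. Since
$\Phi_s$ is convex and $\sup g_i\le\liminf_j\sup\tilde g_i^j$, we have $\Phi_s(g)\le1$.
If $\nu_z(N)=0$, then $\sum_{i\le k+1}\int\tilde g^j_i\,d\nu_z\ge1$ for all $j$, and
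dominated convergence gives $\sum_{i\le k}\int g_i\,d\nu_z\ge1$.

\emph{Step 2: if $s$ is not blocked, there is a probability $\pi$ on $Z$ such that}
\begin{equation}\label{f:ui}
\int g\,d\nu_\pi\le M_i\int g\,dm+2^{-i}\max g
\qquad\text{for all }0\le g\in C(Y),\ i\le k .
\end{equation}
Let $\mathcal Q$ be the convex set of $k$-tuples of non-negative continuous functions
with $\Phi_s\le1$. For each $g\in\mathcal Q$ there is $z$ with
$\sum_i\int g_i\,d\nu_z<1$. The probabilities on $Z$ form a compact convex set, so the
minimax theorem \cite{Si} gives
\[
\min_\pi\,\sup_{g\in\mathcal Q}\,\sum_i\int g_i\,d\nu_\pi
=\sup_{g\in\mathcal Q}\,\min_\pi\,\sum_i\int g_i\,d\nu_\pi\le1 .
\]
For a minimizing $\pi$, the tuples with a single non-zero entry yield \eqref{f:ui}.

\emph{Step 3.} Suppose that (a) fails. By Step~1 there is an infinite sequence
$M_1,M_2,\dots$ with no blocked initial segment. Each inequality in \eqref{f:ui} is a
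closed condition on $\pi$. By Step~2 and compactness, some $\pi$ satisfies it for all
$i$. If $C$ is compact and $m(C)=0$, we let $g$ decrease to $\chi_C$ and get
$\nu_\pi(C)\le2^{-i}$ for every $i$. By inner regularity, $\nu_\pi\ll m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exi}]
If a solution exists, take $\eta$ as in Theorem~\ref{t:rep}. Given a null set $N$, the
measure $\eta$ is concentrated on a $\sigma$-compact set of paths transversal to $N$.
Their endpoints have full $f$-measure, so (E) holds.

Now assume (E). Consider the measures $\eta$ on $\G$ such that
$\int\mu_\gamma\,d\eta\ll\Leb^n$ and $\ev_\#\eta=\theta_\eta f$ for some density
$\theta_\eta$. This class is closed under multiplication by positive constants and
under countable sums of finite total mass. Hence it contains an $\eta$ that minimizes
$f(A)$, where $A:=\{\theta_\eta=0\}$.

Suppose that $f(A)>0$. Apply Lemma~\ref{l:alt} with $Z=\G$ and with $Y$ the disjoint
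union of two copies of $\Ob$. Let $m$ be $\Leb^n$ on the first copy and $f\lfloor A$ on
the second. Let $\nu_\gamma$ be $\mu_\gamma$ on the first copy and the Dirac mass at
$\gamma(1)$ on the second. Alternative (a) would give a null set $N$ and a set $N'$ with
$f(A\cap N')=0$, such that every path in $\G$ transversal to $N$ ends in $N'$. This
contradicts (E). So (b) holds for some $\pi$, and then $\eta+\pi$ contradicts the
minimality of $f(A)$.

Thus $\theta_\eta>0$ $f$-a.e. The measure $\tilde\eta:=(\theta_\eta\circ\ev)^{-1}\eta$
satisfies $\ev_\#\tilde\eta=f$, and $\int\ell\mu_\gamma\,d\tilde\eta$ is finite and
absolutely continuous. By Theorem~\ref{t:rep} its density belongs to $\V$.
\end{proof}

\section{Uniqueness of the solutions}\label{s:uni}

We start with the rolling layer.

\begin{theorem}\label{t:uni}
Assume {\rm(A1)--(A4)} and {\rm(E)}. If {\rm(U)} holds, then $\V$ has exactly one
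element. If {\rm(U)} fails, then $\V$ is an infinite-dimensional convex set.
\end{theorem}

\begin{proof}
Let $N$ be as in (U). Let $A$ be a Borel set of full $f$-measure whose points are
reached from $E$ by at most one path transversal to $N$. Take $v\in\V$ and
$\eta,\lambda$ as in Theorem~\ref{t:rep}. Then $\lambda=0$, and $\eta$ is concentrated on
the Borel set
\[
\mathcal T:=\{\gamma\in\G:\ \mu_\gamma(N)=0,\ \gamma(1)\in A\},
\]
on which $\ev$ is injective. Hence $\eta(C)=f(\ev(C))$ for every compact
$C\subset\mathcal T$. This determines $\eta$, and therefore $v$.

Now suppose that (U) fails, and fix $v\in\V$ with its $\eta$ and $\lambda$. Convexity of
$\V$ is clear. We show that $\V-\V$ contains non-zero functions supported in sets of
arbitrarily small measure. This is impossible in a finite-dimensional subspace of
$L^1$, whose unit sphere is uniformly integrable. Each of the two requirements in (U)
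persists when $N$ is enlarged. Hence one of them fails for every null set.

\emph{Case 1: for every null set there is a bridge transversal to it.}
Lemma~\ref{l:alt}, with $Z=\B$, $m=\Leb^n$ and $\nu_\gamma=\mu_\gamma$, gives a
probability $\pi$ on $\B$ with $\int\mu_\gamma\,d\pi\ll\Leb^n$. Let $\pi'$ be its
restriction to a small neighbourhood of a point $\gamma_0$ of its support, and let
$w:=\int\mu_\gamma\,d\pi'$. Then $w\ne0$, and $v+w\in\V$ by Theorem~\ref{t:rep}. The
function $w$ is supported in a small neighbourhood of the image of $\gamma_0$, which is
a null set.

\emph{Case 2: for every null set $N$, the points reached from $E$ by two paths
transversal to $N$ are not contained in an $f$-null set.}
Let $(g_j)$ be dense in $C(\Ob)$, and consider the compact sets
\[
Z_j:=\Big\{(\gamma_1,\gamma_2)\in\G^2:\ \gamma_1(1)=\gamma_2(1),\quad
\ell(\gamma_1)\int g_j\,d\mu_{\gamma_1}-\ell(\gamma_2)\int g_j\,d\mu_{\gamma_2}\ge1\Big\}.
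\]
Two distinct paths of $\G$ that end at the same point of $\Omega$ have distinct images
and positive lengths. Hence they form a pair in some $Z_j$. Apply Lemma~\ref{l:alt} to
$Z_j$, with $Y$ made of two copies of $\Ob$. On the first copy take $m=\Leb^n$ and
$\nu_z=\mu_{\gamma_1}+\mu_{\gamma_2}$. On the second take $m=f$, and let $\nu_z$ be the
Dirac mass at the common endpoint. If (a) held for every $j$, the union of the
resulting sets would contradict the assumption of Case~2. So (b) holds for some $j$,
with a probability $\pi$.

Restrict $\pi$ to a small neighbourhood of a point of its support. Restrict it further
to the pairs at whose endpoint the density of the endpoint distribution with respect to
$f$ is at most a large constant, and divide by that constant. We obtain a measure
$\pi'\ne0$ whose marginals $\pi'_1,\pi'_2$ satisfy $\ev_\#\pi_i'=\theta f$, with the same
$0\le\theta\le1$. The pairs
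\[
\big((1-\theta\circ\ev)\,\eta+\pi_i',\ \lambda\big),\qquad i=1,2,
\]
define $v_1,v_2\in\V$ through \eqref{f:rep}. They are distinct, since
$\int g_j(v_1-v_2)\,dx\ge\pi'(Z_j)>0$. Their difference is supported in a small
neighbourhood of the images of two curves.
\end{proof}

For the standing layer, let $J^*$ be the set of points of $\Ob$ from which no
non-constant path starts.

\begin{theorem}\label{t:uniu}
Assume {\rm(A1)--(A4)}. Then $\U=\{\uo\}$ if and only if $J^*\subset\overline{\spt f}$.
\end{theorem}

\begin{proof}
We have $\U=\{\uo\}$ if and only if $u_f=\uo$. By definition, $u_f(x)=\uo(x)$ if and only
if some path goes from $x$ to $\overline{\spt f}$. For $x\in J^*$ this means that
$x\in\overline{\spt f}$. Conversely, among the paths starting at any $x$ there is a
longest one, by compactness, and it ends in $J^*$.
\end{proof}

\begin{remark}
In \cite[Theorem~5.5]{CM} this criterion is stated with the set $J$ of final points of
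transport rays in place of $J^*$. In non-convex domains the condition
$J\subset\overline{\spt f}$ is not necessary, even under (H5) and (H6); see
Example~\ref{e:J}.
\end{remark}

Putting these results together, we obtain the following.

\begin{cor}
Assume {\rm(A1)--(A4)}. The solutions of \eqref{f:MK} are the pairs $(u,v)$ with $u\in X$,
$u_f\le u\le\uo$, and $v\in L^1(\Omega)$ of the form \eqref{f:rep}. There is at least one
if and only if {\rm(E)} holds. There is exactly one if and only if {\rm(E)} and {\rm(U)}
hold and $J^*\subset\overline{\spt f}$.
\end{cor}

\section{Explicit criteria: application to sandpiles}\label{s:sand}

In this section, in addition to (A1)--(A4), \emph{$K$ is of class $C^1$ and
$f\in L^1(\Omega)$}. Strict convexity of $K^0$ gives the following property.
\begin{itemize}
\item[(P)] If the segment between two points of a path lies in $\Ob$, then the arc of the
path between them is that segment.
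\end{itemize}
In particular paths are straight as long as they stay in $\Omega$. A \emph{ray} is a
maximal open segment $\oseg{p,q}\subset\Omega$ such that $\seg{p,q}$, run from $p$ to $q$,
is a path. Since concatenations of paths are paths, (P) shows that distinct rays are
disjoint. It also shows that $p\in\partial\Omega$: otherwise a geodesic through $p$ would
prolong the ray.

Let $\Omega'$ be the set of points of $\Omega$ at which $\uo$ is differentiable. A straight
path that starts or ends at $x\in\Omega'$ has the direction $d(x):=D\rho(D\uo(x))$. Hence
there is exactly one ray $R(x)=\oseg{p(x),q(x)}$ that contains $x$ or ends at $x$, and
every path from $\partial\Omega$ to $x$ ends with $\seg{p(x),x}$. The point $p(x)$ is the
first boundary point on the half-line $x-td(x)$, $t>0$, so $p$ is a Borel map.
We shall use the condition
\begin{itemize}
\item[(S)] $p(x)\in E$ for $f$-a.e.\ $x$,
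\end{itemize}
which says that the sand runs straight to the exit. For $A,B\subset\partial\Omega$, let
$T(A,B)$ be the union of the rays with $p\in A$ and $q\in B$. Put
\begin{align*}
V^-&:=\{z\in\partial\Omega:\ T(E,\{z\})\text{ is not negligible}\},\\
V^+&:=\{z\in\partial\Omega:\ T(\{z\},E)\text{ is not negligible}\}.
\end{align*}
Finally, define the measure $v_f$ by
\[
\int g\,dv_f:=\int_\Omega f(x)\,\rho^0(x-p(x))\int_0^1g\big(p(x)+t(x-p(x))\big)\,dt\,dx .
\]

\begin{theorem}\label{t:plane}
Let $n=2$.
\begin{itemize}
\item[(i)] A solution exists if and only if $p(x)\in E\cup V^-$ for $f$-a.e.\ $x$.
\item[(ii)] $\V$ has exactly one element if and only if {\rm(S)} holds, $T(E,E)$ is
negligible and $V^-\cap V^+=\emptyset$. In that case $\V=\{v_f\}$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t:straight}
Let $n\ge2$, and assume one of the following:
\begin{itemize}
\item[(a)] {\rm(H5)} holds;
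\item[(b)] $\rho(\xi)=|\xi|$, and in each chart $h+M|\hat x|^2$ is convex for some $M$
(for instance, $\partial\Omega$ is $C^{1,1}$).
\end{itemize}
Then a solution exists if and only if {\rm(S)} holds, and {\rm(S)} always holds in
case~{\rm(a)}. Under {\rm(S)} we have $v_f\in\V$, and $\V=\{v_f\}$ if and only if $T(E,E)$
is negligible.
\end{theorem}

Assumption (H6) makes $T(E,E)$ empty. Thus case (a) contains the existence and uniqueness
theorem for $v$ in \cite{CM}, and gives the exact replacement for (H6).

The following lemma is also a consequence of Bianchini's disintegration of the Lebesgue
measure along rays \cite{Bi}. We prove it directly, by the usual approximation with
finitely many targets (compare \cite{Sa}).

\begin{lemma}\label{l:rays}
For every null set $N$, the ray $R(x)$ is transversal to $N$ for a.e.\ $x\in\Omega$.
\end{lemma}

\begin{proof}
Let $P\subset\Omega$ be a closed convex polytope with rational vertices, let $c$ be
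rational, and let $Y:=P\cap\{\uo=c\}$. Let $A$ be the Borel set of those
$x\in P\cap\Omega'$ for which $\uo(x)>c$ and
\[
y(x):=x-(\uo(x)-c)\,d(x)\in Y .
\]
For $x\in A$ and $y\in Y$ we have $\rho^0(x-y)\ge\uo(x)-c$, with equality only for $y=y(x)$.
Put $S_t(x):=y(x)+t(x-y(x))$ for $0<t<1$. We claim that
\begin{equation}\label{f:mcp}
\Leb^n(S_t(C))\ge t^n\Leb^n(C)\qquad\text{for every compact }C\subset A .
\end{equation}
Take increasing finite sets $Y_j\subset Y$ with dense union. Let $y_j(x)$ be the first
minimizer of $\rho^0(x-\cdot)$ in $Y_j$, and put $S^j_t(x):=y_j(x)+t(x-y_j(x))$.

This map is injective on $C$. Indeed, suppose that $S_t^j(x)=S_t^j(x')=z$, and write
$y=y_j(x)$, $y'=y_j(x')$. Then
\[
\rho^0(x-z)+\rho^0(z-y)=\rho^0(x-y)\le\rho^0(x-y')\le\rho^0(x-z)+\rho^0(z-y').
\]
By symmetry $\rho^0(z-y)=\rho^0(z-y')$, so equality holds throughout. Strict convexity
gives $y=y'$, and then $x=x'$.

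Being piecewise a homothety, $S^j_t$ maps $C$ onto a set of measure $t^n\Leb^n(C)$. By
compactness and the uniqueness of the minimizer $y(x)$, the map $S_t$ is continuous on
$C$, and $S_t^j\to S_t$ uniformly on $C$. So every neighbourhood of the compact set
$S_t(C)$ contains $S_t^j(C)$ for large $j$. This proves \eqref{f:mcp}.

It follows that $\{x\in A:\ S_t(x)\in N\}$ is null for each $t$. By Fubini's theorem,
$\seg{y(x),x}$ is transversal to $N$ for a.e.\ $x\in A$. The same argument, with
$\rho^0(y-x)$, applies to the segments from $x$ up to a level $c>\uo(x)$. The segments
obtained from the countably many pairs $(P,c)$ exhaust $R(x)$.
\end{proof}

We record two consequences. First, $v_f$ is absolutely continuous, so that
\begin{equation}\label{f:vf}
\text{(S) implies }v_f\in\V
\end{equation}
by Theorem~\ref{t:rep}. Second, if $T(A,B)$ is not negligible, then for every null set $N$
there are infinitely many rays from $A$ to $B$ transversal to $N$.

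In the plane, few rays can be prolonged along paths.

\begin{lemma}\label{l:count}
Let $n=2$. The following sets are at most countable:
\begin{itemize}
\item[(i)] the set $V$ of boundary points at which one ray ends and another starts;
\item[(ii)] the family $\mathcal R$ of rays that have both endpoints on $\partial\Omega$ and
whose closure lies in $\gamma((0,1))$ for some path $\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\gamma$ be a non-constant path and let $z=\gamma(t_0)\in\partial\Omega$, with
$0<t_0<1$. Restrict $\gamma$ to a compact interval around $t_0$ whose image lies in a
chart. We claim that near $z$ it is the graph of a concave function, defined on a
neighbourhood of $z_1$.

No point $b$ of this arc lies vertically above $z$. Otherwise, take a point $c$ of the arc
close to $z$, on the side of $z$ opposite to $b$. Then $\oseg{c,b}\subset\Omega$, and (P)
gives $z\in\oseg{c,b}$, which is absurd. Next, if two points of the arc have the same
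abscissa, they are joined by a vertical subarc, by (P). Paths are straight in $\Omega$, so
this subarc continues upwards to an endpoint of the arc. Neither endpoint has abscissa
$z_1$, and hence the arc is a graph near $z$. If this graph were not concave, one of its
chords would lie strictly above it, and therefore in $\Ob$. This contradicts (P), and the
claim is proved.

(i) By the claim, of the two rays at $z\in V$ one lies to the left of $z$ and one to the
right. They are graphs of affine functions, strictly larger than $h$ on
$(z_1-\varepsilon,z_1)$ and $(z_1,z_1+\varepsilon)$ respectively, for some $\varepsilon>0$.
If $V$ were uncountable, two of its points $z,z'$ would share a chart and a value of
$\varepsilon$, with $0<z_1'-z_1<\varepsilon$. The right ray of $z$ passes strictly above $z'$,
and the left ray of $z'$ passes strictly above $z$. So these two rays cross, which is
impossible.

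(ii) Let $\oseg{p,q}\in\mathcal R$. By concavity, in a chart at $p$ the line through $p$ and
$q$ is the graph of an affine function $r$ with
\[
r(p_1)=h(p_1),\qquad r\ge h\ \text{ on }(p_1-\varepsilon,p_1+\varepsilon)
\]
for some $\varepsilon>0$. The same holds at $q$. Suppose that $\mathcal R$ is uncountable.
Then we can find $\oseg{p,q}$ and other rays $\oseg{p^j,q^j}$ in $\mathcal R$, all with the
same two charts and the same $\varepsilon$, such that $p^j\to p$ and $q^j\to q$. For large
$j$ we have $r^j(p_1)\ge r(p_1)$ and $r^j(p_1^j)\le r(p^j_1)$. So the two lines meet at a
point that tends to $p$. Likewise they meet at a point that tends to $q$. For large $j$ the
lines therefore coincide and the rays overlap, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:plane}]
By Lemma~\ref{l:count} there is a null set $N_0$ that contains $\partial\Omega$, the rays of
$\mathcal R$, and all the negligible sets among $T(E,\{z\})$ and $T(\{z\},E)$, $z\in V$.

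Let $\gamma\in\G$ be transversal to $N_0$. The open set
$\{t\in(0,1):\ \gamma(t)\in\Omega\}$ has full measure. It has no component $(s,t)$ with
$0<s<t<1$, since such a component would describe a ray of $\mathcal R$. Hence either
$\gamma$ is a segment with interior in $\Omega$, or it consists of two such segments joined
at a point $z\in V$. In the second case $z\in V^-$, and also $z\in V^+$ if $\gamma$ is a
bridge.

(i) Necessity follows from (E) with $N=N_0$. Conversely, let $N$ be a null set. For a.e.\
$x$ the segment $\seg{p(x),x}$ is transversal to $N$. If $p(x)\in V^-$, it can be preceded by
infinitely many rays that start in $E$ and are transversal to $N$. So (E) holds.

(ii) Suppose that a solution exists and (S) fails. Then $p(x)\in V^-$ on a set of positive
$f$-measure, and the argument just given shows that (U) fails. If $T(E,E)$ is not negligible,
or if $V^-\cap V^+\ne\emptyset$, then every null set has a transversal bridge, made of one or
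two rays. Again (U) fails.

Conversely, assume the three conditions. Then $v_f\in\V$ by \eqref{f:vf}. Let $N$ be a null
set containing $N_0\cup T(E,E)$. By the description above, no bridge is transversal to $N$.
Let $x\in\Omega'$ satisfy $p(x)\in E$. A path from $E$ to $x$ other than $\seg{p(x),x}$ begins
with a non-constant bridge, so it is not transversal to $N$. Hence (U) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:straight}]
It suffices to find a null set $N_0\supset\partial\Omega$ such that
\begin{equation}\label{f:nocontact}
\gamma((0,1))\subset\Omega\quad\text{for every }\gamma\in\G\text{ transversal to }N_0 .
\end{equation}
Indeed, (E) then implies (S), and (S) implies existence by \eqref{f:vf}. If $T(E,E)$ is
negligible, (U) holds for any null set containing $N_0\cup T(E,E)$. If it is not, every null
set has a transversal bridge, and (U) fails.

\emph{Case (a).} Take $N_0=\partial\Omega$. A path in $\G$ transversal to $N_0$ has points
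$\gamma(t)\in\Omega$ with $t$ arbitrarily close to $1$. Since $\uo=\phi$ on $E$, the arc
$\gamma|_{[0,t]}$ is a geodesic, and (H5) gives \eqref{f:nocontact}. For
$x\in\Omega'\cap\spt f$, a maximal geodesic through $x$ is the segment $\seg{p(x),x}$, by (H5).
So $p(x)\in\Gamma_f$, and (S) holds.

\emph{Case (b), Step 1: paths transversal to $\partial\Omega$ are straight.}
We use the $C^{1,1}$ regularity of shortest curves (compare \cite{ABB}), which can be seen as
follows. Let $x,y\in\Ob$ be close points in a chart, and let $r=|x-y|$. The curve
$(1-t)x+ty+Mt(1-t)r^2e_n$ lies in $\Ob$, so the Cauchy--Schwarz inequality gives
$d_L(x,y)^2\le r^2+M^2r^4/3$. Parametrize a path by arclength, and let
$x=\gamma(s-\varepsilon)$, $y=\gamma(s+\varepsilon)$. Then $r\le2\varepsilon=d_L(x,y)$, and the
parallelogram law gives
\[
|x+y-2\gamma(s)|^2\le4\varepsilon^2-r^2\le\tfrac{16}{3}M^2\varepsilon^4 .
\]
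Thus $\gamma\in W^{2,\infty}_{\rm loc}$. Since $\gamma''=0$ where $\gamma\in\Omega$, the step
follows.

\emph{Step 2: straight paths have Lipschitz directions.}
Fix a chart $Q$, let $\Lambda$ be a Lipschitz constant of $h$, and take $z_0\in\partial\Omega$
and $\delta>0$ with $B_{4\delta}(z_0)\subset Q$. Put $\kappa:=2(1+\Lambda)$. Let
$\seg{x-\delta\omega,x+\delta\omega}$ and $\seg{x'-\delta\omega',x'+\delta\omega'}$ be paths, with
$|\omega|=|\omega'|=1$ and $x,x'\in\overline B_\delta(z_0)$. Assume that
$0<r:=|x-x'|\le\delta/(\kappa+2)$.

For $y\in\overline B_r(x+\kappa re_n)$, the vectors $y-x$ and $y-x'$ lie in the cone
$\{w_n\ge\Lambda|\hat w|\}$ and have norm at most $(\kappa+2)r$. Hence the broken line through
$x-\delta\omega$, $y$, $x'+\delta\omega'$ lies in $\Ob$. By \eqref{f:lip} and the inequality
$|\delta\omega+w|\le\delta+\ps{\omega}{w}+|w|^2/(2\delta)$, we get
\[
\uo(x')-\uo(x)\le\ps{\omega}{y-x}+\ps{\omega'}{x'-y}+(\kappa+2)^2r^2/\delta .
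\]
Exchange the two paths, use another point $\tilde y$ of the same ball, and add the two
inequalities. This gives $\ps{\omega-\omega'}{\tilde y-y}\le2(\kappa+2)^2r^2/\delta$, and hence
\begin{equation}\label{f:dirlip}
|\omega-\omega'|\le(\kappa+2)^2\,r/\delta .
\end{equation}

\emph{Step 3.} Put $\tau:=\delta/\big(2(1+\Lambda)(\kappa+2)^2\big)$. Let $H$ be the compact set
of points $z+t\omega$ such that $|t|\le\tau$, $|\omega|=1$,
$z\in\partial\Omega\cap\overline B_{\delta/2}(z_0)$, and $\seg{z-2\delta\omega,z+2\delta\omega}$ is a
path. Suppose that $H$ contains $x=z+t\omega$ and also $x'=x-re_n$, with $r>0$ and with direction
$\omega'$. Since $x'\in\Ob$, we have $r\le(1+\Lambda)\tau$, so \eqref{f:dirlip} applies. The point
$x'-t\omega'=z-re_n+t(\omega-\omega')$ belongs to $\Ob$. Therefore
\[
r\le(1+\Lambda)\,\tau\,|\omega-\omega'|\le r/2,
\]
which is absurd. So each vertical line meets $H$ at most once, and $H$ is null.

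Let $N_0$ be the union of $\partial\Omega$ and of the sets $H$, for $\delta$ rational and $z_0$ in a
countable dense subset of $\partial\Omega$. A non-constant straight path that touches
$\partial\Omega$ at an interior time spends positive time in one of the sets $H$. Together with
Step~1, this proves \eqref{f:nocontact}.
\end{proof}

For a planar table with walls, $\phi$ takes only the values $0$ and $+\infty$. Then $\uo=0$ on $E$,
and all bridges are constant. Theorem~\ref{t:plane} gives a complete description of this model.
If almost all the sand runs straight off the table, the rolling layer is unique. Otherwise some
of it first hits a wall. If almost all of that sand hits points from which a fan of rays of
positive area descends to the exit, there are infinitely many rolling layers. In the remaining
case there is none.

\section{Examples}\label{s:ex}

The three examples of \cite{CM} fit Theorem~\ref{t:plane} as follows. In Example~3.4 there, a
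sector drains to a corner outside $E\cup V^-$, so no solution exists. In Example~3.5 the corner lies
in $V^-\setminus E$, so solutions exist and (S) fails. In Example~3.8 the set $T(E,E)$ contains a
sector.

The first three examples below are isotropic. We denote by $S\subset[0,1]$ the Cantor set of measure
$1/2$ obtained by removing, at step $k\ge1$, an open interval of length $4^{-k}$ from the middle of
each remaining interval.

\begin{example}[(H6) is not necessary]
Let $\Omega=\{0<x_2<1-|x_1|\}$ and $f=1$. Let $\phi=0$ on the base and $\phi=+\infty$ elsewhere. Then
$\uo=x_2$. The rays end on the two walls, so (H6) fails at the ends of the base. However
$T(E,E)=\emptyset$, and $v=1-|x_1|-x_2$ is the only element of $\V$.
\end{example}

\begin{example}[Non-uniqueness in a convex domain]
Let $\Omega=(0,1)^2$ and $f=1$. Let $m_j$ and $r_j$ be the midpoints and the half-lengths of the gaps of
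$S$, and put $y_j=(m_j,1)$. Set $\phi=0$ on the bottom side, $\phi=1$ on $S\times\{1\}$,
$\phi(y_j)=1-r_j$, and $\phi=+\infty$ elsewhere. Then $\uo=x_2$ on $S\times[0,1]$, and
$\uo=1-r_j+|x-y_j|$ near $y_j$. Thus $E$ contains the bottom side and all the $y_j$, and hence also
$S\times\{1\}$. So $T(E,E)\supset(S\times(0,1))\cap\Omega$, and $\V$ is infinite-dimensional.
\end{example}

\begin{example}[$J^*$ cannot be replaced by $J$]\label{e:J}
Let $\Omega$ be the union of the rectangle $(-1,1)\times(0,1)$ and of the sector $0<r<1$,
$\pi\le\theta<5\pi/4$. Let $\phi=0$ on the left side of the rectangle and on the circular arc, both taken
closed, and $\phi=+\infty$ elsewhere. Then $\uo=1+x_1$ in the rectangle and $\uo=1-|x|$ in the sector.
Both (H5) and (H6) hold, and the rays of the sector end at the origin.
Let $f$ be the indicator function of $(\frac12,1)\times(0,1)$. Every point is joined by a path to the right
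side of the rectangle; from the sector, the path goes through the origin and then along
$[0,1]\times\{0\}$. Hence $u_f=\uo$, although $0\in J\setminus\overline{\spt f}$.
\end{example}

The last example shows that both parts of Theorem~\ref{t:plane} fail in dimension three. It uses a set of
positive measure that meets each leaf of a foliation at most once, a phenomenon known from Katok's
example \cite{Mi}.

\begin{example}[A unique rolling layer that turns a corner]\label{e:3d}
\emph{The gauge.} For $s\in S$, let $a_k(s)$ be $0$ or $1$ according as $s$ lies to the left or to the right
of the interval removed at step $k$ from its component. Put $c(s):=\sum_ka_k(s)100^{-k}$. This function is
strictly increasing on $S$, and $|c(s)-c(s')|\le2|s-s'|^3$ there. Extend it affinely across the gaps. Then
$c$ is Lipschitz and strictly increasing on $[0,1]$, and $c'=0$ a.e.\ on $S$. Comparing digits in base $100$,
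we see that $(s_1,s_2)\mapsto10c(s_1)-c(s_2)$ is injective on $S^2$.

Choose even $C^{1,1}$ functions $G_1,G_2$ on $\R$, vanishing at $0$, with strictly increasing derivatives and
\[
G_1'(1+s)=e^{10c(s)},\qquad G_2'(1+s)=e^{c(s)}\qquad(0\le s\le1).
\]
Put $G(\xi):=G_1(\xi_1)+G_2(\xi_2)$ and $K^0:=\{x\in\R^3:\ G(\hat x)+x_3^2\le9\}$. This body is strictly convex
and of class $C^1$, so $K$ is $C^1$. On $[1,2]^2$ we have $G<5$, and we define
\[
b:=\sqrt{9-G}\ge2,\qquad w(\xi):=\frac{\xi}{b(\xi)},\qquad \nu:=\frac{DG}{|DG|}.
\]
Then $|w|\le\sqrt2$, and $\nu$ is Lipschitz. On $A:=(1+S)^2$ the map $\nu$ is injective, and $D\nu=0$ a.e.

\emph{The container.} Let $\Omega:=\{|x_3|<1,\ |\hat x|<1+2|x_3|\}$, an hourglass whose neck is the disc
$W:=\{x_3=0,\ |\hat x|\le1\}$. For $\xi\in A$ put
\[
z_\xi:=(\nu(\xi),0),\qquad x_\xi:=z_\xi+(w(\xi),1),\qquad y_\xi:=z_\xi+(w(\xi),-1).
\]
The gradient of $\rho^0$ at $(w(\xi),1)$ is a positive multiple of $(DG(\xi),2b(\xi))$. Its horizontal part is
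an outer normal to $W$ at $z_\xi$. By strict convexity, for every $x\ne z_\xi$ in $\seg{z_\xi,x_\xi}$, the point
$z_\xi$ is the unique minimizer of $\rho^0(x-\cdot)$ on $W$. By symmetry it is also the unique minimizer of
$\rho^0(\cdot-y_\xi)$ on $W$. In particular $\xi\mapsto y_\xi$ is injective.

Set $\phi(y_\xi):=-\rho^0(z_\xi-y_\xi)$ for $\xi\in A$, and $\phi:=+\infty$ elsewhere; this function is lower
semicontinuous. Let $f$ be the indicator function of $F:=\bigcup_{\xi\in A}\oseg{z_\xi,x_\xi}\subset\Omega$. The
section of $F$ at height $t\in(0,1)$ is the image of $A$ under the Lipschitz map $\nu+tw$. At a.e.\ point of $A$
its Jacobian is
\[
t^2\det Dw=\frac{t^2}{b^2}\Big(1+\frac{\ps{\xi}{DG}}{2b^2}\Big)>0 .
\]
By the area formula and Fubini's theorem, $\Leb^3(F)>0$.

\emph{The paths.} Let $x\in\oseg{z_\xi,x_\xi}$. A curve $\gamma$ from $y_{\xi'}$ to $x$ meets $W$ at some point
$\zeta$, so
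\[
\phi(y_{\xi'})+L(\gamma)\ge\big[\phi(y_{\xi'})+\rho^0(\zeta-y_{\xi'})\big]+\rho^0(x-\zeta)\ge\rho^0(x-z_\xi).
\]
Equality forces $z_{\xi'}=\zeta=z_\xi$, and hence $\xi'=\xi$. Therefore the only geodesic through $x$ is the broken
line $y_\xi,z_\xi,x$. In particular $y_\xi\in E$ for a.e.\ $x\in F$.

The set $E$ lies in the flat bottom of $\Omega$, so by (P) all bridges lie in $\partial\Omega$. Thus (U) holds with
$N=\partial\Omega$. Given a null set $N$, apply Lemma~\ref{l:rays} to the union of $N$ and its mirror image in the
plane $\{x_3=0\}$. For a.e.\ $x\in F$, both $\seg{z_\xi,x_\xi}$ and its mirror image $\seg{y_\xi,z_\xi}$ are
transversal to $N$. Thus (E) holds.

Hence $\V$ has exactly one element. Yet $p(x)=z_\xi\notin E$ for $f$-a.e.\ $x$. Moreover $z_\xi\notin V^-$, because
only one ray goes from $E$ to $z_\xi$.
\end{example}

We do not know whether the behaviour of Example~\ref{e:3d} can occur for $\rho(\xi)=|\xi|$, nor whether
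Theorem~\ref{t:straight}(b) extends to $C^1$ domains. Both questions concern only the explicit form of (E) and
(U); Theorems~\ref{t:exi} and~\ref{t:uni} apply to these cases as stated.

\end{document}
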